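\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\cro}{cr}
\newcommand{\Ex}{\mathbb E}

\title{A note on cuttings and the strong Erd\H os--Hajnal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In \cite{CS26}, Chernikov and Starchenko compare several tameness conditions on a single relation $E\subseteq X\times Y$. The relation \emph{admits cuttings} if, given finitely many of its fibres and $r>1$, one can cover $X$ by a number of cells polynomial in $r$, each crossed by at most a fraction $1/r$ of those fibres. It has the \emph{strong Erd\H os--Hajnal property} if any finite $A\subseteq X$ and $B\subseteq Y$ have subsets of linear size between which $E$ is complete or empty. The first condition implies the second. Both hold for semi-algebraic relations \cite{CEGS,APPRS}, and more generally in distal structures \cite{CGS,CS18}.

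If one asks for uniformly definable homogeneous sets, for all definable relations of a structure, then the second condition characterizes distality \cite{CS18} and hence gives back the first. As far as we know, the converse was open for the combinatorial conditions themselves. The standard relations of finite VC-dimension without cuttings come from finite projective planes \cite{AHW,BKMS}, and they fail both conditions. A converse would be useful, since the strong Erd\H os--Hajnal property is sometimes proved by arguments that produce no cuttings \cite{SSS,CS26,Tong}.

We show that the converse is false, and determine by how much. The strong Erd\H os--Hajnal property gives cuttings of $n$ fibres with $O(r^t\log n)$ cells for some $t$ (Proposition \ref{prop_log}), and the factor $\log n$ is necessary for every fixed $r>1$ (Theorem \ref{th_main}). In our example, the opposite relation does admit cuttings. So, unlike finite VC-dimension, stability or the strong Erd\H os--Hajnal property, the existence of cuttings is not preserved by exchanging the two variables. The last section draws the consequences for distribution-free bracketing numbers.

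\section{Cuttings and homogeneous pairs}

Let $E\subseteq X\times Y$. The fibre over $b\in Y$ is $E_b=\{a\in X:(a,b)\in E\}$, and $E^*\subseteq Y\times X$ is the opposite relation. We say that $b$ \emph{crosses} a set $C\subseteq X$ if both $C\cap E_b$ and $C\setminus E_b$ are non-empty, and we write $\cro(C)$ for the set of such $b$. Thus $\cro(C\cap C')\subseteq\cro(C)\cap\cro(C')$. Until Section \ref{sec_brackets}, a \emph{measure} is a finitely supported probability measure.

\begin{defi}
The relation $E$ has the \emph{strong Erd\H os--Hajnal property} if there is $\beta\in(0,1)$ such that for all measures $\mu$ on $X$ and $\nu$ on $Y$, there are $X_0\subseteq X$ and $Y_0\subseteq Y$ with $\mu(X_0),\nu(Y_0)\geq\beta$ and $X_0\times Y_0$ either contained in $E$ or disjoint from it.

A \emph{$1/r$-cutting} of $E$ for a measure $\nu$ on $Y$ is a cover of $X$ by sets $C$, called cells, with $\nu(\cro(C))\leq 1/r$. The relation $E$ \emph{admits cuttings} if there are $c,t$ such that for all $\nu$ and all $r>1$, there is a $1/r$-cutting with at most $cr^t$ cells.
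\end{defi}

These notions are often defined using only uniform measures on finite sets. Our results hold under either convention: the example has cuttings and homogeneous pairs for all measures, and the lower bound uses uniform ones. Proposition \ref{prop_log} takes as hypothesis the weighted property above, which is the one used in \cite{CS26}.

To build cuttings, it is enough to make a fixed amount of progress. For an integer $k\geq1$ and $\delta\in(0,1]$, say that $E$ is \emph{$(k,\delta)$-splittable} if for every measure $\nu$ on $Y$, one can cover $X$ by at most $k$ sets $C$ with $\nu(\cro(C))\leq 1-\delta$. The next lemma is standard; for its second half, compare \cite[Section 2]{CS26}.

\begin{lemma}\label{lem_split}
If $E$ is $(k,\delta)$-splittable, then it admits cuttings and has the strong Erd\H os--Hajnal property.
\end{lemma}
\begin{proof}
Fix $\nu$. Given $C\subseteq X$ with $\nu(\cro(C))>0$, apply the hypothesis to $\nu$ conditioned on $\cro(C)$ and intersect the resulting sets with $C$. This covers $C$ by at most $k$ sets $C'$ with $\nu(\cro(C'))\leq(1-\delta)\nu(\cro(C))$. Starting from $X$, after $\lceil\delta^{-1}\ln r\rceil$ rounds we have a $1/r$-cutting with at most $kr^{(\ln k)/\delta}$ cells.

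Now let $\mu$ be a measure on $X$. One of the sets $C$ given by the hypothesis for $\nu$ has $\mu(C)\geq 1/k$. Each $b\notin\cro(C)$ satisfies $C\subseteq E_b$ or $C\cap E_b=\emptyset$, and one of these two cases has $\nu$-measure at least $\delta/2$.
\end{proof}

\begin{lemma}\label{lem_union}
Let $X=\bigsqcup_s X_s$ and $Y=\bigsqcup_s Y_s$, where the parts may be empty, and assume that $E\subseteq\bigcup_s X_s\times Y_s$. If the restriction of $E$ to each $X_s\times Y_s$ is $(k,\delta)$-splittable, then $E$ is $(k+1,\delta/4)$-splittable.
\end{lemma}
\begin{proof}
Let $\nu$ be a measure on $Y$. If $\nu(Y_s)\geq1/2$ for some $s$, cover $X_s$ using $\nu$ conditioned on $Y_s$, and add the cell $X\setminus X_s$, which no element of $Y_s$ crosses. Every cell $C$ then has $\nu(\cro(C))\leq1-\delta/2$.

Otherwise, adding parts one at a time, we find a set $J$ of indices such that $\bigcup_{s\in J}Y_s$ has measure between $1/4$ and $3/4$. Take as cells $\bigcup_{s\in J}X_s$ and its complement.
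\end{proof}

In the other direction, the strong Erd\H os--Hajnal property provides one large cell at a time.

\begin{lemma}\label{lem_onecell}
Assume that $E$ has the strong Erd\H os--Hajnal property with constant $\beta$, and set $t=\beta^{-1}\ln(1/\beta)$. For all measures $\mu$ on $X$ and $\nu$ on $Y$ and all $r>1$, there is $C\subseteq X$ with $\mu(C)\geq\beta r^{-t}$ and $\nu(\cro(C))\leq1/r$.
\end{lemma}
\begin{proof}
We build sets $C_j$ with $\mu(C_j)\geq\beta^j$ and $\nu(\cro(C_j))\leq(1-\beta)^j$, starting with $C_0=X$. If $\nu(\cro(C_j))=0$, let $C_{j+1}=C_j$. If not, take $X_0,Y_0$ as in the definition, for $\mu$ conditioned on $C_j$ and $\nu$ conditioned on $\cro(C_j)$. No element of $Y_0$ crosses $X_0$, so $C_{j+1}=C_j\cap X_0$ is as required. Stop at $j=\lceil\beta^{-1}\ln r\rceil$.
\end{proof}

The greedy covering argument, as in \cite{Lov}, turns this into a cutting at the cost of a logarithm.

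\begin{prop}\label{prop_log}
Assume that $E$ has the strong Erd\H os--Hajnal property with constant $\beta$. There are $c,t$, depending only on $\beta$, such that for every measure $\nu$ on $Y$ with support of size $n\geq2$ and every $r>1$, there is a $1/r$-cutting with at most $cr^t\log n$ cells.
\end{prop}
\begin{proof}
Let $B$ be the support of $\nu$ and let $t$ be as in Lemma \ref{lem_onecell}. Call two points of $X$ equivalent if they lie in the same fibres $E_b$, $b\in B$, and let $S$ be a set of representatives. Apply the lemma to the uniform measures on $S$ and on $B$, with $2n$ in place of $r$. The resulting set is crossed by no element of $B$, so it contains at most one point of $S$. Hence $|S|\leq\beta^{-1}(2n)^t$.

Next apply the lemma repeatedly to $\nu$ and $r$, each time taking $\mu$ uniform on the part of $S$ which is not yet covered. After $s$ steps, at most $|S|\exp(-s\beta r^{-t})$ points remain. So at most $1+\beta^{-1}r^t\ln|S|$ sets suffice to cover $S$. Replace each of them by the union of the equivalence classes that it meets. This creates no new crossing by an element of $B$, and the new sets cover $X$.
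\end{proof}

\section{Faces of the cube and the main result}

The fibres in our example are small sets of vertices of a cube, each lying in a face of about one third of the full dimension. Splitting the cube along a coordinate leaves many faces on one side, and this will give cuttings of $E$. On the other hand, a random face has a reasonable chance of meeting any $K$ given large sets, and this will rule out cuttings of $E^*$.

Let $Q=\{0,1\}^L$. A \emph{face} is a word $z\in\{0,1,*\}^L$, identified with the set of $x\in Q$ such that $x(i)=z(i)$ whenever $z(i)\neq *$. Points are particular faces. Two faces $z,z'$ \emph{clash} at the coordinate $i$ if $\{z(i),z'(i)\}=\{0,1\}$. For $f:Q\to[0,\infty)$, let $f(z)$ be the average of $f$ on $z$, and put
\[
\|f\|=\bigl(\Ex_{x\in Q}\,f(x)^{1/3}\bigr)^3 .
\]

The following inequality is of the reverse hypercontractive type introduced by Borell \cite{Bor}, and the induction on the dimension is the usual one. See \cite{MORSS,HHM} for related bounds on the probability that correlated points hit given sets. What matters here is that the exponent $1/3$ does not depend on the number of functions.

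\begin{lemma}\label{lem_faces}
Let $f_1,\ldots,f_K:Q\to[0,\infty)$ and let $z$ be uniform in $\{0,1,*\}^L$. Then
\[
\Ex_z\prod_{j=1}^K f_j(z)\geq\prod_{j=1}^K\|f_j\|.
\]
\end{lemma}
\begin{proof}
First let $L=1$. By continuity and homogeneity, we may assume that $f_j(0)=e^{3t_j}$ and $f_j(1)=e^{-3t_j}$ for some reals $t_j$. With $u_j=\cosh t_j$, we have $\|f_j\|=u_j^3$ and $f_j(*)=\cosh 3t_j=4u_j^3-3u_j\geq1$. The numbers $\prod_jf_j(0)$ and $\prod_jf_j(1)$ are inverse to each other, so their sum is at least $2$. The left-hand side is therefore at least $\psi(\prod_jf_j(*))$, where $\psi(x)=(2+x)/3$. For $x,y,u\geq1$,
\begin{align*}
\psi(xy)-\psi(x)\psi(y)&=\tfrac29(x-1)(y-1)\geq0,\\
\psi(4u^3-3u)-u^3&=\tfrac13(u-1)^2(u+2)\geq0 .
\end{align*}
Hence $\psi(\prod_jf_j(*))\geq\prod_j\psi(f_j(*))\geq\prod_ju_j^3$.

Now let $L>1$. For $s\in\{0,1\}$, let $f_j^s$ be the function on $\{0,1\}^{L-1}$ obtained by setting the last coordinate to $s$, and let $g_j(s)=\|f_j^s\|$. Then $g_j$ is a function on $\{0,1\}$ with $\|g_j\|=\|f_j\|$. Put $f_j^*=(f_j^0+f_j^1)/2$. Minkowski's inequality is reversed for the exponent $1/3$, so $\|f_j^*\|\geq(g_j(0)+g_j(1))/2=g_j(*)$. With $s$ uniform in $\{0,1,*\}$, the induction hypothesis and the case $L=1$ give
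\[
\Ex_z\prod_jf_j(z)\geq\Ex_s\prod_j\|f_j^s\|\geq\Ex_s\prod_jg_j(s)\geq\prod_j\|g_j\|=\prod_j\|f_j\|.\qedhere
\]
\end{proof}

We choose the fibres at random and discard a few of them, following the deletion method of Erd\H os. Sparse random graphs on the cube were used for a related purpose, namely to avoid expanding subgraphs, by Moshkovitz and Shapira \cite{MS}. We need the Chernoff bound in the following form (see \cite[Appendix A]{AS}).

\begin{fact}\label{fact_chernoff}
If $Z$ is a binomial random variable with mean at least $M$, then $\Pr(Z\leq M/2)\leq e^{-M/8}$.
\end{fact}

\begin{lemma}\label{lem_construction}
Let $K\geq2$, $L=1500K$, $Q_K=\{0,1\}^L$ and $n=2^L$. There is a finite set $Y_K$, and for each $b\in Y_K$ a face $z_b$ and a non-empty set $S_b\subseteq z_b$ of size at most $K$, such that:
\begin{enumerate}
\item if $A_1,\ldots,A_K\subseteq Q_K$ satisfy $\prod_j(|A_j|/n)\geq2^{-K}$, then some $S_b$ meets every $A_j$;
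\item if $x,y$ are distinct points of $S_b$ and $b',b''\in Y_K\setminus\{b\}$, possibly equal, are such that $x\in S_{b'}$ and $y\in S_{b''}$, then $z_{b'}$ and $z_{b''}$ clash at more than $L/27$ coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $p=8^{-K}$, $D=8K/p$ and $m=Dn$. Independently for each $b\in\{1,\ldots,m\}$, choose a uniform face $z_b$ and then $K$ independent uniform points $x_{b,1},\ldots,x_{b,K}$ of $z_b$. Let $S_b$ be the set of those points. We will use three properties of this distribution. Each $x_{b,j}$ is uniform in $Q_K$. Given $x_{b,j}$, the face $z_b$ is obtained from it by replacing each coordinate by $*$ independently with probability $1/3$. Finally, for $j\neq l$, the pairs $(x_{b,j}(i),x_{b,l}(i))$ are independent as $i$ varies, and take the values $00,11,01,10$ with probabilities $\frac5{12},\frac5{12},\frac1{12},\frac1{12}$.

Let $A_1,\ldots,A_K$ be as in (1), and call $b$ a \emph{witness} for this tuple if $x_{b,j}\in A_j$ for all $j$. By Lemma \ref{lem_faces} applied to the indicator functions, each $b$ is a witness with probability at least $\prod_j(|A_j|/n)^3\geq p$. By Fact \ref{fact_chernoff}, the probability that there are at most $pm/2$ witnesses is at most $e^{-pm/8}=e^{-Kn}$. There are at most $2^{Kn}$ tuples, and $(2/e)^{Kn}<1/2$. So with probability greater than $1/2$, every tuple as in (1) has more than $pm/2$ witnesses.

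Call $b$ \emph{bad} if (2) fails for $b$ and some $b',b''\in\{1,\ldots,m\}\setminus\{b\}$. In that case there are indices $j,l,j',l'$ with $j\neq l$ and
\begin{equation}\label{eq_meet}
x_{b,j}=x_{b',j'},\qquad x_{b,l}=x_{b'',l'},
\end{equation}
where moreover $j'\neq l'$ if $b'=b''$. Fix $b,b',b''$ and such indices.

Assume first that $b'\neq b''$. Whatever the choices made for $b$, the event \eqref{eq_meet} has probability $n^{-2}$, so conditioning on it does not change the distribution of those choices. Under this conditioning, $z_{b'}$ and $z_{b''}$ clash at $i$ exactly when $x_{b,j}(i)\neq x_{b,l}(i)$ and neither face has a $*$ at $i$. These events are independent as $i$ varies, and have probability $\frac16\cdot\frac23\cdot\frac23=\frac2{27}$. By Fact \ref{fact_chernoff}, the probability that \eqref{eq_meet} holds and that there are at most $L/27$ clashes is at most $n^{-2}e^{-L/108}$.

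If $b'=b''$, then \eqref{eq_meet} has probability
\[
\Bigl(2\bigl(\tfrac5{12}\bigr)^2+2\bigl(\tfrac1{12}\bigr)^2\Bigr)^L=n^{-1}\bigl(\tfrac{13}{18}\bigr)^L\leq n^{-1}e^{-L/108}.
\]

Summing over $b',b''$ and the indices, $b$ is bad with probability at most $2K^4D^2e^{-L/108}$. This is at most $p/4$, because $K\leq2^{K-1}$ gives
\[
8K^4D^2/p=2^9K^62^{9K}\leq2^{18K}\leq e^{13K}\leq e^{L/108}.
\]
By Markov's inequality, with probability at least $1/2$ there are at most $pm/2$ bad indices.

Fix an outcome in which both events occur, and let $Y_K$ be the set of indices which are not bad. Then (2) holds, and every tuple as in (1) has a witness in $Y_K$.
\end{proof}

Let $E_K=\{(x,b)\in Q_K\times Y_K:x\in S_b\}$.

\begin{lemma}\label{lem_EK}
For every $K\geq 2$, the relation $E_K$ is $(4,1/108)$-splittable.
\end{lemma}
\begin{proof}
Let $\nu$ be a measure on $Y_K$. Assume first that for some coordinate $i$, both $\{b:z_b(i)=0\}$ and $\{b:z_b(i)=1\}$ have measure at least $1/108$. Take as cells the two half-cubes $\{x:x(i)=s\}$, $s\in\{0,1\}$. This works, as $S_b$ is disjoint from $\{x:x(i)=s\}$ whenever $z_b(i)=1-s$.

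Otherwise there is a point $w\in Q_K$ such that $\nu(\{b:z_b(i)=1-w(i)\})<1/108$ for all $i$. The average number of clashes between $z_b$ and $w$ is then less than $L/108$. Let $B$ be the set of $b$ for which this number is less than $L/54$. By Markov's inequality, $\nu(B)>1/2$. If two faces clash at $i$, then one of them clashes with $w$ at $i$. Hence any two faces indexed by $B$ clash at fewer than $L/27$ coordinates.

By Lemma \ref{lem_construction}(2), for each $b\in B$, at most one point of $S_b$ lies in a set $S_{b'}$ with $b'\in B\setminus\{b\}$. Let $h(b)$ be that point if it exists, and any point of $S_b$ if not. For $x$ in the image of $h$, put $B_x=h^{-1}(x)$ and $P_x=\bigcup_{b\in B_x}S_b$. If $b\neq b'$ are in $B$, a common point of $S_b$ and $S_{b'}$ must equal both $h(b)$ and $h(b')$. So the sets $P_x$ are pairwise disjoint, and for each $x$ so are the sets $S_b\setminus\{x\}$, $b\in B_x$.

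The restriction of $E_K$ to $(P_x\setminus\{x\})\times B_x$ is thus a disjoint union of complete relations, each of which is $(1,1)$-splittable. By Lemma \ref{lem_union}, it is $(2,1/4)$-splittable. A singleton is never crossed, so the restriction to $P_x\times B_x$ is $(3,1/4)$-splittable. Apply Lemma \ref{lem_union} again, with the points outside $\bigcup_xP_x$ forming one more part which has no fibres. We get that the restriction to $Q_K\times B$ is $(4,1/16)$-splittable. Using this for $\nu$ conditioned on $B$, we cover $Q_K$ by at most four sets $C$ with $\nu(\cro(C))\leq1-1/32$.
\end{proof}

\begin{thm}\label{th_main}
There are countable sets $X,Y$ and a relation $E\subseteq X\times Y$, containing no $K_{2,2}$, such that:
\begin{enumerate}
\item $E$ admits cuttings, and both $E$ and $E^*$ have the strong Erd\H os--Hajnal property;
\item for every $r>1$, there are $c>0$ and arbitrarily large finite sets $A\subseteq X$ such that every $1/r$-cutting of $E^*$ for the uniform measure on $A$ has at least $c\log|A|$ cells.
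\end{enumerate}
In particular, $E^*$ has the strong Erd\H os--Hajnal property and does not admit cuttings, and the factor $\log n$ in Proposition \ref{prop_log} is optimal.
\end{thm}
\begin{proof}
Let $X$, $Y$ and $E$ be the disjoint unions, over $K\geq2$, of the $Q_K$, $Y_K$ and $E_K$. A face does not clash with itself, so Lemma \ref{lem_construction}(2) with $b'=b''$ shows that $|S_b\cap S_{b'}|\leq1$ for $b\neq b'$. Thus $E$ contains no $K_{2,2}$.

By Lemmas \ref{lem_EK} and \ref{lem_union}, $E$ is $(5,1/432)$-splittable. Point (1) follows from Lemma \ref{lem_split}, since the strong Erd\H os--Hajnal property is symmetric in $X$ and $Y$.

For (2), set $\eta=(1-1/r)/2\in(0,1/2)$. Let $K$ be large enough that $K\leq\eta n$, where $n=|Q_K|=2^{1500K}$, and take $A=Q_K$. Consider a $1/r$-cutting of $E^*$ for the uniform measure on $A$, which we may assume to be finite. Its cells are subsets of $Y$; let $C_1,\ldots,C_s$ be those which meet $Y_K$. Define
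\[
A_j=Q_K\setminus\bigcup_{b\in C_j}S_b .
\]
A point of $Q_K$ which does not cross $C_j$ either lies in $A_j$, or lies in $S_b$ for every $b\in C_j$. There are at most $K$ points of the second kind, because $C_j$ meets $Y_K$. Hence $|A_j|\geq(1-1/r)n-K\geq\eta n$.

Assume that $s\leq K/\log_2(1/\eta)$. Then $s\leq K$ and $\eta^s\geq2^{-K}$. Put $A_j=Q_K$ for $s<j\leq K$. By Lemma \ref{lem_construction}(1), there is $b\in Y_K$ such that $S_b$ meets every $A_j$. But $b$ belongs to some $C_j$, and then $S_b\cap A_j=\emptyset$. This contradiction shows that
\[
s>\frac{K}{\log_2(1/\eta)}=\frac{\log_2|A|}{1500\log_2(1/\eta)}.\qedhere
\]
\end{proof}

Having no $K_{2,2}$, the relation $E$ is stable, and both $E$ and $E^*$ have VC-dimension at most $2$.

\section{Brackets}\label{sec_brackets}

Cuttings appear in statistics and learning theory under another name. In this section, measures are arbitrary probability measures on countable sets.

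\begin{defi}
Let $\mathcal F$ be a family of subsets of a countable set $\Omega$ and $\mu$ a measure on $\Omega$. An \emph{$\epsilon$-bracket} is a pair of sets $U\subseteq V$ with $\mu(V\setminus U)\leq\epsilon$. It \emph{contains} $F$ if $U\subseteq F\subseteq V$. The \emph{bracketing number} $N(\mathcal F,\epsilon,\mu)$ is the least number of $\epsilon$-brackets such that every member of $\mathcal F$ is contained in one of them.
\end{defi}

Adams and Nobel \cite{AN} proved, on general probability spaces, that countable classes of finite VC-dimension have finite bracketing numbers. These numbers can grow arbitrarily fast as $\epsilon\to0$; see \cite{vH}. For half-spaces, bounds which do not depend on the measure are obtained in \cite{BKMS,DGM}. Our example shows that the existence of such bounds does not pass from a class to its dual.

For $E\subseteq X\times Y$, let $\mathcal F=\{E_b:b\in Y\}$, and let $\mathcal F^*=\{E^*_a:a\in X\}$ be the dual class. A non-empty set $C\subseteq X$ gives a bracket $U=\bigcap_{a\in C}E^*_a$, $V=\bigcup_{a\in C}E^*_a$, with $V\setminus U=\cro(C)$. Conversely, a bracket $U\subseteq V$ gives the cell $\{a:U\subseteq E^*_a\subseteq V\}$, which is crossed only by elements of $V\setminus U$. So cuttings of $E$ correspond to covers of $\mathcal F^*$ by brackets, and cuttings of $E^*$ to covers of $\mathcal F$.

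\begin{cor}
For the relation $E$ of Theorem \ref{th_main}, the following hold.
\begin{enumerate}
\item There are $c,t$ such that $N(\mathcal F^*,\epsilon,\nu)\leq c\epsilon^{-t}$ for all $\nu$ and all $\epsilon\in(0,1)$.
\item For every $\epsilon\in(0,1)$, we have $\sup_\mu N(\mathcal F,\epsilon,\mu)=\infty$.
\item For every $g:\mathbb N\to\mathbb N$, there is $\mu$ with $N(\mathcal F,2^{-j-1},\mu)\geq g(j)$ for all $j\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), choose a finite $B\subseteq Y$ with $\nu(B)\geq1-\epsilon/2$, and take an $\epsilon/2$-cutting of $E$ for $\nu$ conditioned on $B$. Its cells give $\epsilon$-brackets for $\nu$. Point (2) follows from Theorem \ref{th_main}(2). For (3), choose $\mu_j$ with $N(\mathcal F,1/2,\mu_j)\geq g(j)$ and set $\mu=\sum_{j\geq1}2^{-j}\mu_j$. A $2^{-j-1}$-bracket for $\mu$ is a $1/2$-bracket for $\mu_j$.
\end{proof}

Duality is restored if covers are replaced by fractional covers, and the resulting notion is exactly the strong Erd\H os--Hajnal property. Say that a class has \emph{fractional brackets} if there are $c,t>0$ with the following property: for every finitely supported measure and every $\epsilon\in(0,1)$, there is a random $\epsilon$-bracket, taking finitely many values, which contains each given member of the class with probability at least $c\epsilon^t$.

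\begin{prop}
For a relation $E$ between countable sets, the following are equivalent:
\begin{enumerate}
\item $E$ has the strong Erd\H os--Hajnal property;
\item $\mathcal F^*$ has fractional brackets;
\item $\mathcal F$ has fractional brackets.
\end{enumerate}
\end{prop}
\begin{proof}
As (1) is symmetric, it is enough to compare (1) and (2).

(1) $\Rightarrow$ (2): Fix a finitely supported $\nu$ and $\epsilon$, and consider the finitely many equivalence classes from the proof of Proposition \ref{prop_log}. One player chooses a class. The other chooses a non-empty union of classes $C$ with $\nu(\cro(C))\leq\epsilon$, and wins if $C$ includes the chosen class. By Lemma \ref{lem_onecell}, the second player has a reply to any mixed strategy which wins with probability at least $\beta\epsilon^t$. By the minimax theorem for finite games, there is a random such $C$ which contains each given point of $X$ with at least this probability. Take the associated bracket.

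(2) $\Rightarrow$ (1): Given finitely supported $\mu$ and $\nu$, apply (2) to $\nu$ with $\epsilon=1/2$. By averaging, one of the brackets gives a cell $C$ with $\mu(C)\geq c2^{-t}$ and $\nu(\cro(C))\leq1/2$. As in Lemma \ref{lem_split}, $C$ forms a homogeneous pair with a set of $\nu$-measure at least $1/4$.
\end{proof}

We do not know whether the logarithm can be needed in a class defined by finitely many forbidden induced subgraphs. In view of the theorem of Scott, Seymour and Spirkl \cite{SSS}, the case to consider is the following.

\begin{question}
Let $H$ be a forest with a fixed bipartition. If $E$ contains neither $H$ nor its bipartite complement as an induced subrelation, does $E$ admit cuttings?
\end{question}

\begin{thebibliography}{99}

\bibitem{AN} T.~M. Adams and A.~B. Nobel, \emph{Uniform approximation of Vapnik--Chervonenkis classes}, Bernoulli \textbf{18} (2012).

\bibitem{AHW} N.~Alon, D.~Haussler and E.~Welzl, \emph{Partitioning and geometric embedding of range spaces of finite Vapnik--Chervonenkis dimension}, Proc. 3rd Symposium on Computational Geometry, 1987.

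\bibitem{APPRS} N.~Alon, J.~Pach, R.~Pinchasi, R.~Radoi\v ci\'c and M.~Sharir, \emph{Crossing patterns of semi-algebraic sets}, J. Combin. Theory Ser. A \textbf{111} (2005).

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{Bor} C.~Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. \textbf{180} (1982).

\bibitem{BKMS} M.~Braverman, G.~Kol, S.~Moran and R.~R. Saxena, \emph{Near optimal distributed learning of halfspaces for two parties}, Proc. 34th Conference on Learning Theory, 2021.

\bibitem{CEGS} B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas and M.~Sharir, \emph{A singly exponential stratification scheme for real semi-algebraic varieties and its applications}, Theoret. Comput. Sci. \textbf{84} (1991).

\bibitem{CGS} A.~Chernikov, D.~Galvin and S.~Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. \textbf{26} (2020).

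\bibitem{CS18} A.~Chernikov and S.~Starchenko, \emph{Regularity lemma for distal structures}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{CS26} A.~Chernikov and S.~Starchenko, \emph{Combinatorics in one-based and related structures}, arXiv:2606.08740, 2026.

\bibitem{DGM} K.~Dutta, A.~Ghosh and S.~Moran, \emph{Uniform brackets, containers, and combinatorial Macbeath regions}, Proc. 13th Innovations in Theoretical Computer Science Conference, 2022.

\bibitem{HHM} J.~Haz\l a, T.~Holenstein and E.~Mossel, \emph{Product space models of correlation: between noise stability and additive combinatorics}, Discrete Analysis (2018).

\bibitem{Lov} L.~Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math. \textbf{13} (1975).

\bibitem{MS} G.~Moshkovitz and A.~Shapira, \emph{Decomposing a graph into expanding subgraphs}, Random Structures Algorithms \textbf{52} (2018).

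\bibitem{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E. Steif and B.~Sudakov, \emph{Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality}, Israel J. Math. \textbf{154} (2006).

\bibitem{SSS} A.~Scott, P.~Seymour and S.~Spirkl, \emph{Pure pairs. IV. Trees in bipartite graphs}, J. Combin. Theory Ser. B \textbf{161} (2023).

\bibitem{Tong} M.~Tong, \emph{Combinatorics in 1-semi-equational theories}, arXiv:2609.07475, 2026.

\bibitem{vH} R.~van Handel, \emph{The universal Glivenko--Cantelli property}, Probab. Theory Related Fields \textbf{155} (2013).

\end{thebibliography}

\end{document}
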